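# Approximation by attracting basins in bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher, Hill, Lazebnik and Thompson proved that a partition of the sphere into $d$ open sets and their common boundary $J$ can be approximated by the attracting basins and Julia set of a rational map. We show that the degree need not grow with the accuracy. If $J$ is connected and $d\ge3$, degree $d$ suffices, and this is optimal. If $J$ has $m$ components, degree $\max\{d,3\}+2(m-1)$ suffices, and linear growth in $m$ is necessary. We also show that every continuum is a limit of Möbius images of quadratic Julia sets.

## 1. Introduction

Call $\widehat{\mathbb C}=A_1\sqcup\dots\sqcup A_d\sqcup J$ a *$d$-partition* if the $A_j$ are nonempty open sets with common boundary $J$. A rational map $f$ *$\varepsilon$-approximates* the partition if it has $d$ attracting fixed points whose basins $\mathcal A_1(f),\dots,\mathcal A_d(f)$ make up its Fatou set, and
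$$d_H(J,\mathcal J(f))\le\varepsilon,\qquad d_H(A_j,\mathcal A_j(f))\le\varepsilon\quad(1\le j\le d).$$
Here $\mathcal J(f)$ is the Julia set and $d_H$ is the spherical Hausdorff distance.

**Known results.** Lindsey [Li] approximated Jordan curves by polynomial Julia sets, and Lindsey and Younsi [LY] characterized the sets approximable by filled Julia sets. Rates of approximation in terms of the degree appear in [LY] and [BKS]. Bishop and Pilgrim [BP] approximated every plane continuum by Julia sets of postcritically finite polynomials. Bishop, Eremenko and Lazebnik [BEL, Theorem C] proved that every $2$-partition is $\varepsilon$-approximated by a hyperbolic map. Fisher, Hill, Lazebnik and Thompson [FHLT, Theorem A] extended this to all $d$. None of these results bounds the degree independently of $\varepsilon$, even for Jordan curves.

**New results.** Put $n_0=\max\{d,3\}$.

**Theorem A.** *Let $d\ge2$ and $\varepsilon>0$. Given a $d$-partition, let $m$ be the number of components of the open $\varepsilon$-neighbourhood $N_\varepsilon(J)$. For every $n\ge n_0+2(m-1)$, some hyperbolic rational map of degree $n$ $\varepsilon$-approximates the partition.*

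Always $m=O(1+\varepsilon^{-2})$, so Theorem A contains the theorem of [FHLT], with an explicit degree. Moreover $m$ is at most the number of components of $J$. Thus every Jordan curve is a limit of Julia sets of cubic rational maps, and any $d\ge3$ Lakes of Wada are limits of the basins of maps of degree $d$.

We deduce Theorem A from a statement of Runge type.

**Theorem B.** *Let $d\ge2$, and let $K_1,\dots,K_d\subset\widehat{\mathbb C}$ be disjoint nonempty compact sets whose union has $m<\infty$ complementary components. For every $n\ge n_0+2(m-1)$ there is a rational map $f$ of degree $n$, with $d$ attracting fixed points that together attract all critical points, such that $K_j\subset\mathcal A_j(f)$ for all $j$.*

Let $n(d,m)$ be the least integer such that every $d$-partition whose boundary has at most $m$ components is $\varepsilon$-approximated, for every $\varepsilon>0$, by a map of degree at most $n(d,m)$.

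**Theorem C.** *For $d\ge2$ and $m\ge1$,*
$$\max\Big\{d,\frac{m+1}{3}\Big\}\le n(d,m)\le n_0+2(m-1).$$
*In particular $n(d,1)=d$ for $d\ge3$, and $n(d,m)$ is comparable to $d+m$.*

We do not determine whether $n(2,1)$ is $2$ or $3$.

**Theorem D.** *Every continuum in $\widehat{\mathbb C}$ is a Hausdorff limit of Möbius images of Julia sets of postcritically finite quadratic polynomials. It is also a Hausdorff limit of Möbius images of the Mandelbrot set.*

**Method.** We study the patterns seen in deep magnifications of the basins of maps of a fixed degree. One free critical point makes this class of patterns closed under square roots branched on the Julia set (§4). Repeated square roots generate all patterns of disjoint discs (§3). Each further component of $J$ costs two poles (§5).

The doubling of patterns at a critical point is a familiar mechanism. It underlies the decorations studied in [KK] and the "Julia morphing" technique of fractal artists. Lemma 4 borrows the Runge–Euler scheme of Andersén–Lempert theory [FR], and §6 uses rescalings in the spirit of [Ki]. Standard facts from complex dynamics can be found in [Mi].

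## 2. Patterns

Fix $d\ge1$. Write $\mathbb D_R=\{|z|<R\}$, $\mathbb D=\mathbb D_1$, and $\mathbb H$ for the upper half-plane.

A *pattern* is a tuple $P=(U_1,\dots,U_d)$ of disjoint open subsets of $\mathbb C$. Points of $U_j$ have *colour* $j$. Put $|P|=\bigcup U_j$ and $X(P)=\mathbb C\setminus|P|$. We write $P_\nu\to P$ if

1. every compact subset of $U_j$ has colour $j$ in $P_\nu$ for large $\nu$, and
2. every point of $X(P)$ is a limit of points of $X(P_\nu)$.

Equivalently, the complements in $\widehat{\mathbb C}$ of the individual colours converge in the Hausdorff metric. The convergence is therefore metrizable, and diagonal arguments apply. We use the same notion for tuples of open subsets of $\widehat{\mathbb C}$.

For $g$ meromorphic on an open subset of $\mathbb C$, put $g^*P=(g^{-1}(U_j))_j$. For $h$ injective and holomorphic on $|P|$, put $h(P)=(h(U_j))_j$.

**Lemma 1.**

(a) *Suppose $P_\nu\to P$, and $g_\nu\to g$ locally uniformly with $g$ nonconstant. Assume the maps have a common connected domain, or have domains exhausting $\mathbb C$. Then $g_\nu^*P_\nu\to g^*P$.*

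(b) *Let $g:W\to W'$ be a conformal bijection of open subsets of $\mathbb C$, where $|P|\subset W'$ and $X(P)$ is infinite. Let $g_\nu:W_\nu\to\mathbb C$ be holomorphic. Suppose that on each compact subset of $W$ the $g_\nu$ are eventually defined and converge uniformly to $g$. Suppose also that each point of $\mathbb C\setminus\overline W$ is a limit of points of $\mathbb C\setminus W_\nu$. Then $g_\nu^*P\to g^*P$.*

*Proof.* Condition 1 is clear in both cases. In (a), condition 2 follows from Hurwitz's theorem.

In (b), suppose condition 2 fails at $z\in X(g^*P)$. Then $z\in\overline W$, and along a subsequence $g_\nu$ maps a fixed disc $B$ about $z$ into $|P|$. By Montel's theorem a further subsequence converges to a map $G$. It agrees with $g$ on $B\cap W$, so it is nonconstant, and Hurwitz's theorem gives $G(B)\subset|P|$. The map $g^{-1}\circ G$ is the identity on $B\cap W$, hence on $B$. Thus $z\in W$ and $g(z)\in|P|$, a contradiction. ∎

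We also use the convergence of Euler's method. For a holomorphic vector field $V$, the $N$-th iterate of $z+V(z)/N+o(1/N)$ converges to the time-one map, locally uniformly where the flow exists up to time one. The corresponding statement holds for fields depending continuously on time.

## 3. Patterns generated by square roots

A closed set $\mathcal C$ of patterns is *admissible* if $g^*P\in\mathcal C$ whenever $P\in\mathcal C$ and $g$ is an affine automorphism or a quadratic polynomial with critical value in $X(P)$. By induction, $g$ may then be any composition of quadratic polynomials such that all finite critical values of $g$ lie in $X(P)$.

Throughout this section $\mathcal C$ is admissible and $P\in\mathcal C$.

**Lemma 2.** *If $X(P)$ contains a closed ray starting at $a$, and $M$ is a Möbius map with $M(a)=\infty$, then $M(P)\in\mathcal C$.*

*Proof.* Normalize the ray to be $(-\infty,-1]$. Fix $0<\tau<1$ and let $E_N(z)=z+\tau z^2/N$. By Euler's method, the iterates $E_N^N$ converge to the conformal map
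$$g_\tau(z)=\frac{z}{1-\tau z}:\ \mathbb C\setminus[1/\tau,\infty)\to\mathbb C\setminus(-\infty,-1/\tau].$$

The critical values of $E_N^N$ are $E_N^k(-N/(4\tau))$ for $0\le k<N$. The map $E_N$ is an increasing self-map of $[-N/(2\tau),0]$ with $E_N(x)\ge x$. Fix $L>1/(1-\tau)$. For large $N$ the critical values are therefore at most $E_N^N(-L)$, which tends to $-L/(1+\tau L)<-1$. So they lie in $X(P)$.

Lemma 1(b) gives $g_\tau^*P\in\mathcal C$. Letting $\tau\to1$ gives $g_1^*P\in\mathcal C$. Since $g_1(\infty)=-1$, this pattern is an affine image of $M(P)$. ∎

We extend maps $h:\mathbb H\to\mathbb H$ to $\mathbb C\setminus\mathbb R$ by $h(\bar z)=\overline{h(z)}$.

**Lemma 3.** *Suppose $\mathbb R\subset X(P)$. If $h$ maps $\mathbb H$ conformally onto a Jordan domain relatively compact in $\mathbb H$, then $h(P)\in\mathcal C$.*

*Proof.* Let $\mathcal S$ be the set of univalent $h:\mathbb H\to\mathbb H$ such that $h(P)\in\mathcal C$ for all $P\in\mathcal C$ with $\mathbb R\subset X(P)$. It is a semigroup, and it contains $\operatorname{Aut}(\mathbb H)$ by Lemma 2. Lemma 1(b), applied to inverse maps, gives the following closure property.

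(†) If $h_\nu\in\mathcal S$ converge locally uniformly to a univalent $h$, and each point of $\mathbb H\setminus\overline{h(\mathbb H)}$ is a limit of points of $\mathbb H\setminus h_\nu(\mathbb H)$, then $h\in\mathcal S$.

With $\eta=1/(2\sqrt N)$, consider
$$(w-\eta w^2)\circ(z+\eta z^2)=z-\frac{z^3}{2N}-\eta^3z^4 .$$
Its $N$-th iterate is a composition of real quadratics, so it has real critical values. By Euler's method these iterates converge to the conformal map
$$g(z)=\frac{z}{\sqrt{1+z^2}}:\ \mathbb C\setminus\{iy:y\in\mathbb R,\ |y|\ge1\}\to\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}.$$
By Lemma 1(b), $g^{-1}\in\mathcal S$. Conjugating by $-1/z$, and then by real affine maps, shows that $\mathcal S$ contains all vertical slit maps $x+\sqrt{(z-x)^2-t}$ with $x\in\mathbb R$, $t>0$.

Let $\gamma$ be a simple arc that starts on $\mathbb R$ and otherwise lies in $\mathbb H$. By Loewner's theorem [La, Chapter 4], the normalized conformal map $\mathbb H\to\mathbb H\setminus\gamma$ is generated by the chordal Loewner equation with a continuous driving function. Approximating this function by step functions exhibits the map as a locally uniform limit of compositions of vertical slit maps. Its image is dense in $\mathbb H$, so it belongs to $\mathcal S$ by (†).

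Finally, for $h$ as in the statement, choose such arcs $\gamma_\nu$ that avoid $\overline{h(\mathbb H)}$ and pass within $1/\nu$ of every point of $\mathbb D_\nu\cap\mathbb H\setminus h(\mathbb H)$. By Carathéodory's kernel theorem, suitably normalized conformal maps $\mathbb H\to\mathbb H\setminus\gamma_\nu$ converge to $h$. Apply (†) again. ∎

The next lemma allows separated parts of a pattern to be copied, deleted and conformally reshaped independently.

**Lemma 4.** *Let $E_1,\dots,E_s$ be bounded Jordan domains with disjoint closures, and suppose $|P|\subset E=\bigcup E_i$. Let $E'_1,\dots,E'_{s'}$ be another such family. Let $h_i:E_{\sigma(i)}\to E_i'$ be conformal bijections, with $\sigma$ arbitrary. Then the pattern $\bigcup_i h_i(P|_{E_{\sigma(i)}})$ belongs to $\mathcal C$.*

*Proof.* **Step 1.** *If $|P|$ lies in a round disc $B$ and $h$ is univalent near $\overline B$, then $h(P)\in\mathcal C$.*

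Take a Möbius map $M:B\to\mathbb H$. By Lemma 2, $M(P)\in\mathcal C$. Apply Lemma 3 to a translate of $h\circ M^{-1}$.

**Step 2.** *If $h$ is injective and holomorphic near $\overline E$, then $h(P)\in\mathcal C$.*

Enlarge the $E_i$ slightly to disjoint Jordan domains, with union $G\supset\overline E$, so that $h$ is injective on $G$. There is a smooth path $(h_t)_{0\le t\le1}$ of injective holomorphic maps $G\to\mathbb C$ from the inclusion to $h$. Indeed, identify each component of $G$ with $\mathbb D$. An embedding $u$ of $\mathbb D$ can be shrunk through the maps $u(\tau z)$. Once its image is small, it can be made affine through the maps $u(0)+(u(\tau z)-u(0))/\tau$. Any two configurations of small disjoint affine discs can be moved to one another.

Let $K\subset G$ be a neighbourhood of $\overline E$ consisting of disjoint closed Jordan domains. Each $h_t(K)$ has connected complement. By Runge's theorem and a partition of unity in $t$, the field $(\partial_th_t)\circ h_t^{-1}$ can be approximated on $h_t(K)$, uniformly in $t$, by a polynomial $V_t$ with coefficients continuous in $t$. By Gronwall's inequality, the flow of $V_t$ approximates $h_t$ on $\overline E$.

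Approximate this flow by composing the Euler steps $z+V_{k/N}(z)/N$. For large $N$, each step is univalent near a fixed closed disc containing all the sets $h_t(K)$ in its interior. So Step 1 applies to the steps in turn. The compositions approximate $h$ uniformly on $\overline E$, and Lemma 1(b) gives $h(P)\in\mathcal C$.

**Step 3.** Pulling back by $z^2+b$, with $b\notin\overline E$, replaces each $E_i$ by two conformal copies, all with disjoint closures. Repeat until there are enough copies. Translate the surplus copies towards infinity by Step 2; in the limit they disappear.

It remains to treat $\sigma=\mathrm{id}$. By the kernel theorem, $h_i$ is a locally uniform limit of conformal maps onto $E'_i$ from Jordan neighbourhoods shrinking to $\overline{E_i}$. Apply Step 2 to these maps, and then Lemma 1(b). ∎

Let $\omega=e^{2\pi i/d}$ and $V_j=\{z\ne0:|\arg(z/\omega^j)|<\pi/d\}$. Define the *sector pattern* by
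$$P_{\rm sec}=(z^{-2})^*(V_1,\dots,V_d).$$

**Proposition 5.** *If $P_{\rm sec}\in\mathcal C$, then $\mathcal C$ contains every pattern consisting of finitely many bounded Jordan domains with disjoint closures, each given an arbitrary colour.*

*Proof.* We first establish a shrinking operation. Suppose a half-plane $\Pi$ has $\partial\Pi\subset X(P)$, and $B\Subset\Pi$ is a round disc. We claim that $P|_\Pi$ can be replaced by its image under a Möbius map taking $\Pi$ into a compact subset of $B$, leaving the other side unchanged.

Take $\Pi$ to be the lower half-plane. Choose a Möbius map $M$ with $M(\widehat{\mathbb C}\setminus\overline B)=\mathbb H$. Then $M(\mathbb H)\Subset\mathbb H$ is a disc. After composing with an automorphism of $\mathbb H$, we may assume that $M(\infty)$ is its top point. Apply Lemma 3 to $M|_{\mathbb H}$. The vertical ray above $M(\infty)$ is now uncoloured, so Lemma 2 lets us apply $M^{-1}$. This restores the upper half and sends the lower half into $B$, proving the claim.

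After a rotation, $P_{\rm sec}$ consists of the sectors $T_k=\{(k-1)\pi/d<\arg z<k\pi/d\}$, $1\le k\le2d$, and $T_1,\dots,T_d$ carry all $d$ colours. Delete the lower half-plane by shrinking it to a point. Then, for $k=1,\dots,d$ in turn, shrink the half-plane $\{k\pi/d-\pi<\arg z<k\pi/d\}$ into a disc inside $T_k$.

At step $k$ this half-plane misses $T_{k+1},\dots,T_d$. It contains $T_k$ and the previously shrunk sectors, which lie in a compact subset of $T_{k-1}$. We end with $d$ bounded Jordan domains with disjoint closures, one of each colour. Now apply Lemma 4. ∎

## 4. Patterns seen in a fixed degree

For $d\ge2$, let $\mathcal M_n$ be the set of rational maps $f$ of degree $n$, with $d$ labelled attracting fixed points, such that:

- one simple critical point $c$ is eventually mapped to a repelling periodic point;
- all other critical points lie in the $d$ basins.

For $d=1$ we take $n=2$ and work only with the polynomials $z^2+a$, with attracting fixed point $\infty$.

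By Sullivan's theorem and the classification of Fatou components, the basins $\mathcal A(f)=(\mathcal A_j(f))_j$ make up the Fatou set of each $f\in\mathcal M_n$. If $f_k\to f$ in $\mathcal M_n$, then $\mathcal A(f_k)\to\mathcal A(f)$, since repelling cycles and compact subsets of basins persist.

Let $\operatorname{Post}(f)$ be the closure of the forward orbits of the critical values. It has at least three points, meets $\mathcal J(f)$ in a finite set, and does not contain $c$. A *chart* for $f$ is a univalent map $\varphi:\mathbb D_R\to\widehat{\mathbb C}\setminus\operatorname{Post}(f)$. Define $\mathcal C_n$ to be the set of all limits
$$P=\lim_\nu\varphi_\nu^*\mathcal A(f_\nu),\tag{1}$$
where $f_\nu\in\mathcal M_n$ and $\varphi_\nu$ is a chart for $f_\nu$ of radius $R_\nu\to\infty$. This set is closed and affinely invariant.

### Two preliminary lemmas

For a repelling periodic point $p$ of period $s$ and multiplier $\rho$, the *Poincaré function* $L:\mathbb C\to\widehat{\mathbb C}$ satisfies $L(0)=p$, $L'(0)=1$ and $f^s(L(w))=L(\rho w)$.

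**Lemma 6.**

(a) *Let $\varphi$ be a chart of radius $R$ for $f\in\mathcal M_n$, and let $D$ be a neighbourhood of a repelling periodic point $p$. Some inverse branch $\psi$ of an iterate of $f$, defined on $\varphi(\mathbb D_R)$, maps $\varphi(\overline{\mathbb D}_{R/2})$ into $D$.*

(b) *In (1), let $L_\nu$ be the Poincaré function of any repelling periodic point of $f_\nu$. Then $P$ is a limit of affine images of the patterns $L_\nu^*\mathcal A(f_\nu)$.*

*Proof.* (a) The point $\varphi(0)$ is not exceptional, so it has preimages of arbitrarily high order tending to $p$. The corresponding inverse branches exist on $\varphi(\mathbb D_R)$ and omit $\operatorname{Post}(f)$, so they form a normal family. A nonconstant limit would give a neighbourhood of $p$ on which infinitely many iterates omit $\operatorname{Post}(f)$. This is impossible at a repelling point. Hence the branches converge to the constant $p$.

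(b) Apply (a) with $D$ so small that the local inverse $L_\nu^{-1}$ is defined there. The maps $L_\nu^{-1}\circ\psi_\nu\circ\varphi_\nu$ are univalent on $\mathbb D_{R_\nu/2}$ and pull $L_\nu^*\mathcal A(f_\nu)$ back to $\varphi_\nu^*\mathcal A(f_\nu)$. After affine normalization they converge to the identity, by Koebe's distortion theorem. Apply Lemma 1(a) to their inverses. ∎

Fix $f\in\mathcal M_n$. Write $v=f(c)$, and let $p=f^l(v)$ be repelling of period $s$. No point of the orbit of $v$ is critical. A subscript $g$ denotes holomorphic continuation to maps $g$ near $f$. Take coordinates with $p$ finite. Fix a small disc $D$ about $p$ which the local inverse $\chi_g$ of $g^s$ contracts into itself, uniformly in $g$.

**Lemma 7.** *There is a holomorphic disc $\Lambda$ of degree $n$ maps through $f$ on which*
$$x(g)=g^l(v_g)-p_g$$
*has an isolated zero at $f$. If $w_g\in D$ depends holomorphically on $g\in\Lambda$ near $f$, then for large $k$ the equation*
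$$g^l(v_g)=\chi_g^k(w_g)\tag{2}$$
*has solutions $g=g_k\in\Lambda$ with $g_k\to f$.*

*Proof.* The existence of a critical point $z$ with $g^{l+1+s}(z)=g^{l+1}(z)$ is expressed by the vanishing of a resultant. If $x$ vanished identically near $f$, every map of degree $n$ would therefore have a critical point with finite orbit.

This fails for $(2z^n+1)/(z^n+2)$. Its critical points are $0$ and $\infty$, the orbit of $0$ is strictly increasing, and the map commutes with $1/z$. For $d=1$, use $z^2+1$ instead.

So $\Lambda$ exists. Since $\chi_g^k(w_g)\to p_g$ uniformly, Hurwitz's theorem gives the solutions of (2). ∎

Taking $w_g$ to be a constant point of $\mathcal A_1(f)\cap D$ yields:

(‡) Every $f\in\mathcal M_n$ is a limit of degree $n$ maps whose critical points all lie in the $d$ continued basins.

### Square roots preserve the degree

**Proposition 8.** *The class $\mathcal C_n$ is admissible.*

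*Proof.* Let $P$ be as in (1) and let $b\in X(P)$. We must show that $(b+z^2)^*P\in\mathcal C_n$. Choose $b_\nu\to b$ such that $\varphi_\nu(b_\nu)$ is a repelling periodic point of $f_\nu$. Fix $\nu$ with $|b_\nu|<R_\nu/4$. Write $f,\varphi,R$ for $f_\nu,\varphi_\nu,R_\nu$, and put $y=\varphi(b_\nu)$.

Take $\psi$ from Lemma 6(a) and solve (2) with $w_g=\psi_g(y_g)$. For large $k$ the solution $g_k$ lies in $\mathcal M_n$, because its distinguished critical point lands on the repelling cycle of $y_{g_k}$.

We claim that $\operatorname{Post}(g_k)$ avoids a fixed neighbourhood of $c$. The orbit of $v_{g_k}$ follows that of $v$ for $l$ steps. It then stays near the cycle of $p$ for $ks$ steps, and so away from $c$ if $D$ is small. After that it follows the finite orbit of $\psi(y)$, which contains no critical point. All other critical orbits stay in a fixed compact subset of the Fatou set of $f$. This proves the claim.

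Let $\theta_g$ be the branch of $g^{-l}$ near $p$ with values near $v$. On $\mathbb D_{R/2}$ define
$$\Psi_k=\theta_{g_k}\circ\chi_{g_k}^k\circ\psi_{g_k}\circ\varphi .$$
These maps are univalent and their images shrink to $v$. With $\beta_k=\varphi^{-1}(y_{g_k})\to b_\nu$, equation (2) says $\Psi_k(\beta_k)=v_{g_k}$. Since $c$ is a simple critical point, there are univalent maps $\tilde\varphi_k$ on $\mathbb D_{\sqrt R/2}$, with images shrinking to $c$, such that
$$g_k(\tilde\varphi_k(z))=\Psi_k(\beta_k+z^2).$$
By the claim, $\tilde\varphi_k$ is a chart for $g_k$ when $k$ is large. Basins are completely invariant, so on $\mathbb D_{\sqrt R/2}$
$$\tilde\varphi_k^*\mathcal A(g_k)=(\beta_k+z^2)^*\varphi^*\mathcal A(g_k)\longrightarrow(b_\nu+z^2)^*\varphi^*\mathcal A(f).$$
Now let $\nu\to\infty$, and use Lemma 1(a) and a diagonal argument. ∎

### Pulling back by a rational map

**Proposition 9.** *Let $d\ge2$ and $P\in\mathcal C_n$. If $q$ is rational of degree $e\ge1$ and $q(\infty)=\infty$, then $q^*P\in\mathcal C_{n+e-1}$. Moreover $M^*P\in\mathcal C_{n+1}$ for every Möbius map $M$. In particular $\mathcal C_n\subset\mathcal C_{n+1}$.*

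*Proof.* The second assertion follows from the first by letting $\eta\to0$ in $M(z)+\eta z$, or in $M(z)+\eta z^2$ if $M$ is affine.

*Reductions.* By Lemmas 6(b) and 1(a), we may assume $P=L^*\mathcal A(f)$. Here $f\in\mathcal M_n$, and $L$ is the Poincaré function of a repelling point $y\notin\operatorname{Post}(f)$, of period $s'$ and multiplier $\rho$. The open set $|P|$ is dense. After a small perturbation we may thus assume that all poles of $q$, including $\infty$, are simple, and that all its critical values lie in $|P|$. After an affine change of variable, $q(w)=w+r(w)$ with $r(\infty)=0$.

Choose $z_0\in f^{-1}(y)$ outside the cycle of $y$. It is a noncritical point of $\mathcal J(f)\setminus\operatorname{Post}(f)$. Use coordinates in which the orbits of $z_0$ and $c$ avoid $\infty$.

*The perturbed maps.* For $g\in\Lambda$, let $z_g$ be the preimage of $y_g$ near $z_0$. Put $a_g=g'(z_g)$ and $\delta=\rho_g^{-k}$, and define
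$$F_{k,g}(z)=g(z)+\delta\, r\!\left(\frac{a_g(z-z_g)}{\delta}\right),\qquad \varphi_{k,g}(w)=z_g+\frac{\delta w}{a_g}.$$
Counting poles shows that $F_{k,g}$ has degree $n+e-1$ for large $k$. Away from $z_g$ we have $F_{k,g}-g=O(|\delta|^2)$.

Shrink $\Lambda$ if necessary. The critical point $c$ and the cycle on which it lands then continue to $F_{k,g}$. So $x(F_{k,g})$ is defined, is holomorphic in $g$, and tends uniformly to $x(g)$. By Hurwitz's theorem it has zeros $g_k\to f$. From now on $g=g_k$, and we write $F_k,\varphi_k$.

The maps $F_k$ converge to $f$ locally uniformly off $z_0\in\mathcal J(f)$. Hence each compact subset of $\mathcal A_j(f)$ eventually lies in $\mathcal A_j(F_k)$, and its $F_k$-orbit stays in a fixed compact subset of $\mathcal A_j(f)$.

*The pattern near $z_0$.* Locally uniformly in $w$,
$$F_k(\varphi_k(w))=y_g+\delta\,(q(w)+o(1)).\tag{3}$$
The periodic point of $F_k$ near $y$ is $y_g+O(|\delta|^2)$. Its multiplier is $\rho_k=\rho_g+O(|\delta|^2)$, so $\rho_k^k\delta\to1$. Its normalized linearizing maps converge to $L$ near $0$. Therefore, for each compact $K\subset\mathbb C$ free of poles of $q$, and each sufficiently large fixed $i$,
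$$F_k^{\,1+s'(k-i)}\circ\varphi_k\longrightarrow L(\rho^{-i}q)\quad\text{uniformly on }K,\tag{4}$$
and the intermediate iterates stay near the cycle of $y$. If $K$ has colour $j$ in $q^*P$, the limit in (4) takes values in $\mathcal A_j(f)$. Thus $\varphi_k(K)\subset\mathcal A_j(F_k)$ for large $k$.

*Critical points.* The map $F_k$ has $2n-2$ critical points near those of $f$. By (3), it has $2e-2$ more, whose $\varphi_k$-coordinates tend to the critical points of $q$. This accounts for all of them. The new ones lie in the basins by (4), so $F_k\in\mathcal M_{n+e-1}$.

Our description of the orbits also shows that $\operatorname{Post}(F_k)$ avoids a fixed neighbourhood of $z_0$. So the $\varphi_k$ restrict to charts with radii tending to infinity. We have verified condition 1 for $\varphi_k^*\mathcal A(F_k)\to q^*P$. Condition 2 follows, because every point of $X(q^*P)$ lies in the closure of two different colours. ∎

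### The initial pattern

**Proposition 10.** *For $d\ge2$, $P_{\rm sec}\in\mathcal C_{n_0}$. For $d=1$, $P_{\rm sec}\in\mathcal C_2$.*

*Proof.* For $d=1$, magnify the Julia set $[-2,2]$ of $z^2-2$ at $0$ and rotate.

For $d\ge2$ we perturb a relaxed Newton map. Put
$$Q(z)=\frac{z+1}{z^2}\ \ (d=2),\qquad Q(z)=\frac1{z^2}\ \ (d=3),\qquad Q(z)=\frac1{z^{d-1}+z^2}\ \ (d\ge4).$$
Then $Q$ has degree $n_0-1$, has a double pole at $0$, and satisfies $Q(z)\sim z^{1-d}$ at $\infty$. It has $2n_0-d-3$ critical points $w_i$ in $\mathbb C\setminus\{0\}$, and $Q(w_i)\ne0,\infty$. For small $\kappa>0$ and $t\ne0$, the map
$$f_{\kappa,t}(z)=(1-\kappa)z+\kappa\, t^{1-d}Q(z/t)$$
has degree $n_0$. As $t\to0$ it converges off $0$ to $f_\kappa(z)=(1-\kappa)z+\kappa z^{1-d}$, which has attracting fixed points $\omega^j$ with multiplier $1-d\kappa$.

*Claim.* Fix $\eta>0$. If $\kappa$ is small, and then $|t|$ is small, the basin $\mathcal A_j(f_{\kappa,t})$ contains
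$$V_j^\eta=\{|z|\ge1,\ |\arg(z/\omega^j)|\le\pi/d-\eta\}.$$

For $|z|\ge R$ we have $f_{\kappa,t}(z)=(1-\kappa)z\,(1+O(\kappa|z|^{-d}))$. If $R$ is large, each iterate multiplies the modulus by at most $1-\kappa/2$ until the orbit enters $\mathbb D_R$. The total change of argument up to that time is $O(R^{-d})$. So all orbits from $V_j^\eta$ enter a compact set $K\subset V_j$ independent of $\kappa$ and $t$.

The map $f_\kappa$ is the Euler step for $\dot z=-z+z^{1-d}$. In the coordinate $u=z^d$ this equation is $\dot u=d(1-u)$, so its flow attracts $V_j$ to $\omega^j$. For all small $\kappa$, the map $f_\kappa$ contracts a fixed small disc about $\omega^j$. By Euler's method, some iterate of $f_\kappa$ carries $K$ into that disc when $\kappa$ is small. Attraction of $K$ persists for small $t$, proving the claim.

Fix $\arg t$ so that each $t^{1-d}Q(w_i)$ lies in $\bigcup V_j$. Take $\eta$, $\kappa$ and $|t|$ small, in that order. The $2n_0-2$ critical points of $f_{\kappa,t}$ are as follows.

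- The simple critical point $0$ maps to the repelling fixed point $\infty$.
- There are $d$ critical points near the points $\omega^jx_0$, where $x_0=(\kappa(d-1)/(1-\kappa))^{1/d}<1$. On $[x_0,1)$ the map $f_\kappa$ is increasing and satisfies $x<f_\kappa(x)<1$. So these critical points lie in the basins.
- The remaining critical points are $t(w_i+o(1))$, with critical values $\kappa t^{1-d}(Q(w_i)+o(1))$. These lie in the basins by the claim.

Thus $f_{\kappa,t}\in\mathcal M_{n_0}$. The double pole $0$ is outside the postcritical set. Hence, for any $R$ and all large $A$, there is a chart $\varphi$ on $\mathbb D_R$ with $f_{\kappa,t}(\varphi(z))=A/z^2$.

Let $\eta\to0$ and $R\to\infty$, with $A\ge R^2$. The claim gives condition 1 for convergence to $P_{\rm sec}$. Condition 2 follows because adjacent sectors have different colours. ∎

## 5. Proofs of Theorems A, B and D

A *tame pattern* on a Riemann sphere is a finite nonempty family of coloured domains, called *pieces*, with disjoint closures, each bounded by finitely many (and at least one) disjoint analytic Jordan curves. Its *gaps* are the components of the complement of the closed pieces.

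A tame pattern is *rich* if every gap is adjacent to a simply connected piece of each colour. It is *$n$-realizable* if some isomorphism of the sphere with $\widehat{\mathbb C}$, taking a point of a gap to $\infty$, turns it into an element of $\mathcal C_n$.

**Proposition 11.** *For $d\ge2$, a rich tame pattern $P$ with $m$ gaps is $(n_0+2m-2)$-realizable.*

*Proof.* If $m=1$, all pieces are Jordan domains, and Propositions 5, 8 and 10 apply. Let $m\ge2$ and argue by induction.

Fix a gap. For a multiply connected piece $\Omega$, let $E_0$ be the component of the complement of $\overline\Omega$ containing this gap. Choose $\Omega$ with as few pieces as possible outside $E_0$. Let $E_1,\dots,E_{k-1}$ be the other complementary discs. By minimality, each of them contains only simply connected pieces, and hence exactly one gap.

By Ahlfors' theorem [Ah], there is a proper holomorphic map $a:\Omega\to\mathbb D$ of degree $k$. It extends across the boundary and maps each of the $k$ boundary curves onto $\partial\mathbb D$ by an analytic diffeomorphism.

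Glue $\overline{E_0}$ to $\overline{\mathbb D}$ by $a|_{\partial E_0}$, obtaining a Riemann sphere $Z'$. Let $P'$ equal $P$ on $E_0$, and give $\mathbb D$ the colour of $\Omega$. This pattern is rich and tame, with $m-k+1$ gaps. By induction it is $n'$-realizable, where $n'=n_0+2(m-k)$.

In the original sphere, replace each $E_i$, $1\le i<k$, by a copy $E_i'$ of $E_0\subset Z'$, glued by $a|_{\partial E_i}$. Call the resulting sphere $Z_0$. The map $a$ extends, by the identity on $E_0$ and on each copy, to a holomorphic map $q:Z_0\to Z'$ of degree $k$. Choose a coordinate on $Z'$ realizing $P'$, and one on $Z_0$ with $q(\infty)=\infty$. By Proposition 9, the tame pattern $P_0=q^*P'$ is $(n'+k-1)$-realizable.

Now put the original discs back one at a time. Obtain $(Z_i,P_i)$ from $(Z_{i-1},P_{i-1})$ by replacing $E_i'$ with $E_i$ and its pattern, using the original gluing. Then $P_{k-1}=P$. It suffices to show that each replacement costs one degree, since $n'+2(k-1)=n_0+2m-2$.

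Suppose $P_{i-1}$ is $n$-realizable, and let $W$ be its gap in $E_i'$ adjacent to $\Omega$. By Proposition 9, $P_{i-1}\in\mathcal C_{n+1}$ in a coordinate with $\infty\in W$. The components of $Z_{i-1}\setminus\overline W$ are then bounded Jordan domains with disjoint closures, and they contain all the pieces. One of them is
$$Z_{i-1}\setminus\overline{E_i'}=Z_i\setminus\overline{E_i},$$
on which $P_{i-1}$ and $P_i$ agree. By richness, the others include a simply connected piece of each colour.

Put $\infty$ in the gap of $P_i$ inside $E_i$. All pieces in $E_i$ are simply connected. Hence Lemma 4 and the Riemann mapping theorem give $P_i\in\mathcal C_{n+1}$. ∎

To pass from charts to Möbius conjugates, suppose (1) holds. Choose Möbius maps $M_\nu$ such that $M_\nu\circ\varphi_\nu$ omits $\infty$ and fixes $0$ with derivative $1$. By Koebe's theorem, $M_\nu\circ\varphi_\nu\to\mathrm{id}$. Lemma 1(a) then gives
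$$\mathcal A(M_\nu f_\nu M_\nu^{-1})\big|_{\mathbb C}\longrightarrow P.\tag{5}$$

**Proof of Theorem B.** Let $K=\bigcup K_j$, and choose $\eta$ so that the sets $N_\eta(K_j)$ are disjoint. In each component of $\widehat{\mathbb C}\setminus K$, take a relatively compact subdomain with analytic boundary containing all points of that component at distance at least $\eta$ from $K$.

Use these $m$ subdomains as gaps. Each resulting piece lies in one $N_\eta(K_j)$; give it colour $j$. Add a small disc of every colour inside every gap. We obtain a rich tame pattern with $m$ gaps in which $K_j$ has colour $j$.

By Propositions 11 and 9 this pattern is $n$-realizable. By (5), some $f\in\mathcal M_n$ satisfies $K_j\subset\mathcal A_j(f)$ for all $j$. These inclusions persist under the perturbation (‡). ∎

**Proof of Theorem A.** Choose finite sets $F_j\subset A_j$ with $\overline{A_j}\subset N_\varepsilon(F_j)$, and put
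$$K_j=(A_j\setminus N_\varepsilon(J))\cup F_j .$$
These sets are compact and disjoint. The complement of their union is $N_\varepsilon(J)$ minus a finite set, so it has $m$ components. Take $f$ from Theorem B.

Since $K_j\subset\mathcal A_j(f)$ for every $j$,
$$\mathcal J(f)\subset N_\varepsilon(J),\qquad \mathcal A_j(f)\subset A_j\cup N_\varepsilon(J)\subset N_\varepsilon(A_j),\qquad A_j\subset N_\varepsilon(\mathcal A_j(f)).$$
Finally, an $\varepsilon$-disc centred on $J$ meets both $F_1$ and $F_2$, so it meets $\mathcal J(f)$. ∎

**Proof of Theorem D.** Take $d=1$, and rotate the sphere so that the continuum contains $\infty$. It is a Hausdorff limit of sets $\overline W$, where $W\ni\infty$ is a domain bounded by finitely many disjoint analytic Jordan curves. By Propositions 5, 8 and 10, the pattern $\widehat{\mathbb C}\setminus\overline W$ belongs to $\mathcal C_2$. The first assertion follows from (5).

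By Lemma 6(b), $\overline W$ is also a limit of affine images of sets $L^{-1}(\mathcal J(f))\cup\{\infty\}$. Here $f(z)=z^2+a$ lies in $\mathcal M_2$, and $L$ is the Poincaré function of the periodic point on which the critical orbit lands. Tan Lei's theorem [Ta] states that suitable affine magnifications of the Mandelbrot set at $a$ converge, locally in the Hausdorff sense, to $L^{-1}(\mathcal J(f))$. A diagonal argument gives the second assertion. ∎

## 6. The lower bound

**Proposition 12.** *Let $S=\{s_1,\dots,s_m\}\subset\mathbb C$ be algebraically independent over $\mathbb Q$. Let $f_\nu$ be rational maps of degree $n\ge2$ whose Fatou sets are unions of attracting basins. If $J_\nu=\mathcal J(f_\nu)\to S$ in the Hausdorff metric, then $m\le3n-1$.*

*Proof.* Assume $m\ge3$. We pass to subsequences freely.

**Step 1: rigidity.** *Let $k_\nu\ge0$, and let $M_\nu$ be Möbius maps with $M_\nu(J_\nu)\to\Sigma$, where $\#\Sigma\ge3$. Then a subsequence of $M_\nu\circ f_\nu^{k_\nu}$ converges locally uniformly on $\widehat{\mathbb C}\setminus S$. If the limit $G$ is nonconstant, it is a Möbius map and $G^{-1}(\Sigma)\subset S$.*

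On compact subsets of $\widehat{\mathbb C}\setminus S$ the maps eventually omit $M_\nu(J_\nu)$, so Montel's theorem applies. A nonconstant limit omits $\Sigma$ by Hurwitz's theorem, and extends to a rational map by Picard's theorem.

Normalize three points of $\Sigma$ to be $0,1,\infty$. Then $1-G$ is a constant multiple of $R(z)=\prod(z-s_i)^{b_i}$, where $b_i\in\mathbb Z$ and the product runs over the $1$-points and poles of $G$. Two distinct zeros $s,s'\in S$ of $G$ would give the nontrivial algebraic relation $R(s)=R(s')$. So $G$ has a single zero. By symmetry it also has a single $1$-point and a single pole. The Riemann–Hurwitz formula now gives $\deg G=1$.

Call $(k_\nu,M_\nu,\Sigma)$ a *frame* if $M_\nu\circ f_\nu^{k_\nu}\to\mathrm{id}$ off $S$ and $M_\nu(J_\nu)\to\Sigma\subset S$, with $\#\Sigma\ge3$. Its *size* is $\#\Sigma$. For example, $(0,\mathrm{id},S)$ is a frame of size $m$.

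Label the $2n-2$ critical points of each $f_\nu$, with multiplicity. A label is *visible* in a frame if the images under $M_\nu$ of the corresponding critical values converge to a point outside $\Sigma$.

**Step 2.** *No label is visible in two frames of different sizes.*

Let the frames have sets $\Sigma,\Sigma'$ and maps $M_\nu,M_\nu'$. The transition maps $M_\nu'M_\nu^{-1}$ cannot converge to a Möbius map, since the sizes differ. So they converge to a constant $\beta$ locally uniformly off a point $\alpha$. Since both sets have more than one point, $\beta\in\Sigma'$ and $\alpha\in\Sigma$. A critical value visible in the first frame has limit different from $\alpha$ there. Its limit in the second frame is thus $\beta\in\Sigma'$.

**Step 3.** *Given a frame of size $\mu$, either $\mu\le2n$, or there is a frame of size $\mu^+<\mu$ in which at least $2(\mu-\mu^+)$ labels are visible.*

Fix $\eta$ such that the discs $|z-s_i|\le3\eta$ are disjoint, and let $Y$ be the union of their boundary circles. Let $\ell_\nu$ be the largest $\ell$ for which some Möbius map $N$ satisfies:

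- $|N(f_\nu^\ell(z))-z|<\eta$ on $Y$;
- $N(J_\nu)$ meets at least $\mu$ of the discs $|z-s_i|<\eta$.

The given frame shows that such $\ell$ exist for large $\nu$. These conditions imply, by winding numbers, that $f_\nu^\ell(Y)$ separates $J_\nu$. But for large $\nu$ the set $Y$ lies in one Fatou component. So for all large $\ell$, the set $f_\nu^\ell(Y)$ lies in a round disc disjoint from $J_\nu$. Thus $\ell_\nu$ is finite.

By Step 1, after a fixed Möbius renormalization we obtain a frame $(\ell_\nu,N_\nu,\Sigma')$ with $\#\Sigma'\ge\mu$.

There are Möbius maps $M_\nu^+$ such that $g_\nu=M_\nu^+\circ f_\nu\circ N_\nu^{-1}$ converges to a rational map $G$ of degree $e\ge1$, locally uniformly off a set $H$ of at most $n-e$ points. To see this, choose $M_\nu^+$ so that the numerator and denominator of $g_\nu$ are orthonormal in the space of binary forms of degree $n$. Their limits are linearly independent, and $H$ is their common zero set.

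Let $M_\nu^+(J_\nu)\to\Sigma^+$. Then $\Sigma'\subset G^{-1}(\Sigma^+)\cup H$. If $\#\Sigma^+\le2$, this gives $\mu\le2e+(n-e)\le2n$.

Otherwise Step 1, applied to $M_\nu^+\circ f_\nu^{\ell_\nu+1}$, shows that $G$ is Möbius. Normalize $G$ to be the identity. Then $(\ell_\nu+1,M_\nu^+,\Sigma^+)$ is a frame. Its size $\mu^+$ is less than $\mu$, by maximality of $\ell_\nu$.

Take $s\in\Sigma'\setminus\Sigma^+$, and a small disc $B$ about $s$ with $\overline B\cap\Sigma^+=\emptyset$ and $\partial B\cap H=\emptyset$. Since $g_\nu\to\mathrm{id}$ near $\partial B$, the curve $g_\nu(\partial B)$ bounds a Jordan domain $B_\nu$ close to $B$. One component of $g_\nu^{-1}(B_\nu)$ lies in $B$ and contains an inner collar of $\partial B$.

If $B_\nu$ contained at most one critical value of $g_\nu$, this component would be simply connected, hence equal to $B$. That is impossible, because $B$ meets $N_\nu(J_\nu)$ while $B_\nu$ misses $M_\nu^+(J_\nu)$. So $B_\nu$ contains at least two critical values. There are at least $\mu-\mu^+$ choices of $s$, which proves Step 3.

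**Conclusion.** Start from the frame of size $m$ and repeat Step 3. We obtain sizes $m=\mu_0>\dots>\mu_t$ with $\mu_t\le2n$. By Step 2 the labels found at different stages are distinct, so $2(m-\mu_t)\le2n-2$. Hence $m\le3n-1$. ∎

**Proof of Theorem C.** The upper bound follows from Theorem A.

A map with two attracting fixed points has degree $n\ge2$. It has at most $n+1$ fixed points, and at least one of them is not attracting [Mi, §12]. Hence $n(d,m)\ge d$.

For the other lower bound, take a continuum $\Gamma\subset\mathbb C$ that has exactly $d$ complementary domains and is the boundary of each. A circle serves for $d=2$, and the Lakes of Wada construction for $d\ge3$. Give the unbounded domain colour $1$ and the others colours $2,\dots,d$.

With $S$ as in Proposition 12 and $\delta$ small, $J_\delta=\bigcup_i(s_i+\delta\Gamma)$ has $m$ components and is the boundary of a $d$-partition. Each $J_\delta$ is a limit of Julia sets of approximating maps of degree at most $n(d,m)$. Since $J_\delta\to S$ as $\delta\to0$, so is $S$. Pass to a subsequence of constant degree and apply Proposition 12. This gives $m\le3n(d,m)-1$. ∎

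## References

[Ah] L. Ahlfors, *Bounded analytic functions*, Duke Math. J. 14 (1947).

[BEL] C. Bishop, A. Eremenko, K. Lazebnik, *On the shapes of rational lemniscates*, arXiv:2407.14610.

[BKS] L. Białas-Cież, M. Kosek, M. Stawiska, *On Lagrange polynomials and the rate of approximation of planar sets by polynomial Julia sets*, arXiv:1709.06630.

[BP] C. Bishop, K. Pilgrim, *Dynamical dessins are dense*, Rev. Mat. Iberoam. 31 (2015), 1033–1040.

[FHLT] C. Fisher, A. Hill, K. Lazebnik, P. Thompson, *Simultaneous approximation by attracting basins*, arXiv:2605.09903.

[FR] F. Forstnerič, J.-P. Rosay, *Approximation of biholomorphic mappings by automorphisms of $\mathbb C^n$*, Invent. Math. 112 (1993).

[Ki] J. Kiwi, *Rescaling limits of complex rational maps*, Duke Math. J. 164 (2015).

[KK] T. Kawahira, M. Kisaka, *Julia sets appear quasiconformally in the Mandelbrot set*, arXiv:1804.00176.

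[La] G. Lawler, *Conformally Invariant Processes in the Plane*, Amer. Math. Soc., 2005.

[Li] K. Lindsey, *Shapes of polynomial Julia sets*, arXiv:1209.0143.

[LY] K. Lindsey, M. Younsi, *Fekete polynomials and shapes of Julia sets*, arXiv:1607.05055.

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton Univ. Press, 2006.

[Ta] Tan Lei, *Similarity between the Mandelbrot set and Julia sets*, Comm. Math. Phys. 134 (1990).
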